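\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Reciprocal singular moduli: a short proof]{A short proof of the mock modularity of traces of reciprocal singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alfes-Neumann and Schwagenscheidt that the CM traces of $1/j$ are the coefficients of a mixed mock modular form of weight $3/2$. We do not evaluate the Fourier coefficients of the Kudla-Millson lift, but only their limits and their derivatives. The limits come from an approximate identity and the derivatives from Green's formula, so that no singular theta kernel is needed.
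\end{abstract}

\maketitle

\section{Introduction and statement of results}

Singular moduli are the values of the modular invariant $j$ at CM points. Zagier \cite{zagier} discovered that the traces of the CM values of $j-744$ are the coefficients of a weakly holomorphic modular form of weight $3/2$. Bruinier and Funke \cite{bf06} explained and generalized this by integrating against the Kudla-Millson theta function. Alfes-Neumann and Schwagenscheidt \cite{as} then allowed poles in the upper half-plane $\H$, their main example being $1/j$.

To state their result, let $\Gamma=\SL_2(\Z)$ and $\overline\Gamma=\Gamma/\{\pm1\}$, and write $\mathbb S_0$ for the space of meromorphic modular functions for $\Gamma$ that vanish at the cusp. Near $\varrho\in\H$ we expand $f\in\mathbb S_0$ as
\[
f(z)=\sum_{n\gg-\infty}c_{f,\varrho}(n)w^n,\qquad w=X_\varrho(z)=\frac{z-\varrho}{z-\overline\varrho}.
\]
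Denote by $\calQ_D$ the set of integral binary quadratic forms of discriminant $D$. For $D<0$ let $\calQ_D^+$ be the subset of positive definite forms, and let $z_Q\in\H$ be the root of $Q(z,1)$. With $z=x+iy$ and $d\mu=y^{-2}dx\,dy$, put
\[
\tr_f(D)=\sum_{Q\in\calQ_D^+/\Gamma}\frac{c_{f,z_Q}(0)}{|\overline\Gamma_Q|}\quad(D<0),\qquad
\tr_f(0)=-\frac1{4\pi}\int_{\Gamma\backslash\H}^{\mathrm{reg}}f\,d\mu,
\]
and $\tr_f(D)=0$ for $D>0$. The integral is a principal value at the poles (see Section~\ref{sec:reg}). Finally, for $\tau=u+iv\in\H$, $q=e^{2\pi i\tau}$ and $h\in\Z/3\Z$ set
\begin{align*}
\theta_{7/2,h}(\tau)&=v^{-3/2}\sum_{a\equiv h\,(3)}H_3\Big(2\sqrt{\pi v}\,\frac a{\sqrt3}\Big)q^{a^2/3},\\
\theta_{4,h}(\tau)&=\sum_{\substack{b\equiv h\,(3)\\ c\equiv b\,(2)}}\big(b-i\sqrt3c\big)^3q^{b^2/3+c^2},
\end{align*}
where $H_n$ is the $n$-th Hermite polynomial, so that $H_3(x)=8x^3-12x$.

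\begin{theorem}[{\cite[Theorem 1.1]{as}}]\label{thm:main}
The series
\[
\sum_{D\le0}\tr_{1/j}(D)q^{-D}=-\frac1{165888}+\frac{23}{331776}q^3+\frac1{3456}q^4-\frac1{3375}q^7+\frac1{8000}q^8+\dots
\]
is absolutely and locally uniformly convergent on $\H$. It is a mixed mock modular form of weight $3/2$ and depth $2$ for $\Gamma_0(4)$, and its shadow equals
\[
\sum_{h\,(3)}v^{7/2}\,\overline{\theta_{7/2,h}(\tau)}\,\theta_{4,h}(\tau)
\]
up to a non-zero constant factor.
\end{theorem}

As in \cite{as}, the completion is half of the Kudla-Millson lift $\Phi(\tau)=\sum_D\Phi_D(v)q^{-D}$ of $1/j$. Most of the work in \cite{as} goes into the evaluation of $\Phi_D(v)$. It applies Stokes' theorem to a primitive of the theta kernel which is singular at CM points. This requires a residue formula with iterated raising operators from \cite{abs}, and a further argument when a singularity of the primitive meets a pole.

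Our observation is that $\Phi_D(v)$ need not be evaluated. The holomorphic part of $\Phi$ depends only on $\lim_{v\to\infty}\Phi_D(v)$, and the shadow only on $\Phi_D'(v)$. The limit is $2\tr_{1/j}(D)$ because the kernel concentrates at the CM points. The derivative is given by Green's formula, because the $v$-derivative of the kernel is a multiple of the Laplacian of a Gaussian. Both steps involve only smooth kernels. A pole at a CM point causes no difficulty, since its principal part integrates to zero against a radial function.

\begin{remark}
Besides classical facts about $j$ and holomorphic theta series, we quote only the transformation law \eqref{eq:modular} of the theta kernel. No result of \cite{as} or \cite{abs} is used. The first two coefficients, obtained in \cite{as} from CM values of Eisenstein series and the Chowla-Selberg period, come here from a rational computation. It is noted in \cite{as} that the theorem can also be deduced from a two-variable completion due to Bringmann, Ehlen and Schwagenscheidt \cite{bes}. Its convergence rests on growth estimates for families of weakly holomorphic forms, which we do not need.
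\end{remark}

\begin{remark}
Several ingredients have earlier sources. The regularization goes back to Petersson, and its existence is shown by polar coordinates in \cite{abs}. Lemma~\ref{lem:kernel}(1) is a known identity (see \cite[Section 4]{bf04}). Concentration under scaling is familiar from the Thom forms of Mathai and Quillen \cite{mq}; for their relation to the Kudla-Millson form see \cite{garcia,branchereau}. Limits of Fourier coefficients are used to define principal parts in \cite{es,bes}. The Hermite formula in Lemma~\ref{lem:kernel}(2), the coordinates \eqref{eq:abc}, and the idea of bounding the traces by separating CM points from the pole all appear in \cite{as}.
\end{remark}

Section~\ref{sec:prelim} contains the definitions and two calculus lemmas. In Section~\ref{sec:lift} we find the limit and the derivative of $\Phi_D$ for an arbitrary $f\in\mathbb S_0$, and in Section~\ref{sec:proof} we specialize to $1/j$.

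\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed mock modular forms}
We use the terminology of \cite[Section 2.1]{as}, which builds on \cite{dmz}. For a holomorphic modular form $g\in M_\ell$ let
\[
g^*(\tau)=(-2i)^{1-\ell}\int_{-\overline\tau}^{i\infty}\overline{g(-\overline z)}(z+\tau)^{\ell-2}dz .
\]
A holomorphic function $F$ with polynomial growth at the cusps is \emph{mixed mock modular of weight $k$ and depth $1$} if some finite sum $\widehat F=F+\sum f_ig_i^*$ with $f_i\in M_{\ell_i}$ and $g_i\in M_{2-k+\ell_i}$ is modular of weight $k$. A function $F$ has \emph{depth $2$} if it is the holomorphic part of a real-analytic modular form $\widehat F$ of weight $k$ such that
\[
\xi_k\widehat F:=2iv^k\,\overline{\partial_{\overline\tau}\widehat F}=\sum v^{\ell_i}\,\overline{\widehat{F_i}}\,g_i ,
\]
a finite sum with $F_i$ of weight $\ell_i$ and depth $1$, and $g_i\in M_{2-k+\ell_i}$. One calls $\widehat F$ the \emph{completion} and $\xi_k\widehat F$ the \emph{shadow} of $F$.

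In \cite{as} the holomorphic part is not formally defined, but is read off from the Fourier expansion. We define the \emph{holomorphic part} of $\sum_n a_n(v)q^n$ to be $\sum_n(\lim_{v\to\infty}a_n(v))q^n$. By Remark~\ref{rem:expansion}, this gives the same decomposition as in \cite{as}.

\begin{example}\label{ex:theta}
The series $\theta_{4,h}$ and $\theta_{3/2,h}=\sum_{a\equiv h\,(3)}aq^{a^2/3}$ are theta series with harmonic coefficients. Hence they are holomorphic modular forms of weights $4$ and $3/2$ for a congruence subgroup \cite[Section 2]{shimura}. Expanding $H_3$ gives
\[
\theta_{7/2,h}=-16\sqrt{\pi/3}\,\Big(2i\,\theta_{3/2,h}'+\frac3{2v}\,\theta_{3/2,h}\Big).
\]
The bracket is the Maass derivative of $\theta_{3/2,h}$, so it is modular of weight $7/2$. Since $1^*=-1/v$, the function $\theta_{7/2,h}$ is the completion of a form of depth $1$.
\end{example}

\subsection{Quadratic forms}
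For $Q=[A,B,C]\in\calQ_D$ put
\[
Q_z=\frac{A|z|^2+Bx+C}{y},\qquad R=R(Q,z)=\frac{|Q(z,1)|^2}{y^2}.
\]
Both are invariant under the simultaneous action of $\Gamma$ on $Q$ and $z$. In terms of $A'=Ay$, $B'=2Ax+B$ and $C'=Q(x,1)/y$ we have $Q_z=A'+C'$, $R=(A'-C')^2+B'^2$ and $D=B'^2-4A'C'$. Therefore
\begin{equation}\label{eq:majorant}
R=Q_z^2+D,\qquad 2R-D=2A'^2+B'^2+2C'^2\gg\|Q\|^2/y^2 .
\end{equation}
Here $\|Q\|^2=A^2+B^2+C^2$, and the estimate is uniform on every \emph{strip}, that is, on every set where $x$ and $1/y$ are bounded.

Fix $\varrho\in\H$ and write $w=X_\varrho(z)=re^{i\vartheta}$. Then
\[
d\mu=\frac{4r\,dr\,d\vartheta}{(1-r^2)^2},\qquad \Delta:=y^2(\partial_x^2+\partial_y^2)=(1-r^2)^2\partial_w\partial_{\overline w}.
\]
Substituting $z=(\varrho-\overline\varrho w)/(1-w)$ and $y=\imag(\varrho)(1-r^2)/|1-w|^2$ into $Q_z$ yields
\begin{equation}\label{eq:disc}
Q_z=\frac{p(1+w\overline w)-mw-\overline m\,\overline w}{1-w\overline w},\qquad p=Q_\varrho,\quad m=\frac{\overline{Q(\varrho,1)}}{\imag(\varrho)}.
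\end{equation}
In particular, if $Q(\varrho,1)=0$, then $Q_z$ is \emph{radial}, that is, a function of $r$ alone.

\subsection{Theta functions}\label{sec:theta}
Set
\[
\psi_Q(z,v)=e^{-4\pi vR},\qquad \varphi_Q(z,v)=\Big(4vQ_z^2-\frac1{2\pi}\Big)e^{-4\pi vR}.
\]
The sums $\Psi_D=\sum_{Q\in\calQ_D}\psi_Q$ and $\Theta_D=\sum_{Q\in\calQ_D}\varphi_Q$ are $\Gamma$-invariant in $z$. The Kudla-Millson theta function is $\Theta(z,\tau)=\sum_{D\in\Z}\Theta_D(z,v)q^{-D}$. With $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$, it satisfies
\begin{equation}\label{eq:modular}
\Theta(z,\gamma\tau)=\big(\theta(\gamma\tau)/\theta(\tau)\big)^3\,\Theta(z,\tau)\qquad(\gamma\in\Gamma_0(4)).
\end{equation}
This is a consequence of Poisson summation; see \cite{km,bf06}, or \cite[Section 1.1]{bes} for the present normalization.

Let $z$ lie in a strip and $\tau$ in a compact set. By \eqref{eq:majorant} we have
\[
|\psi_Qq^{-D}|=e^{-2\pi v(2R-D)}\le e^{-\sigma\|Q\|^2/y^2}
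\]
for some $\sigma>0$. Passing to $\varphi_Q$ or taking partial derivatives only introduces factors bounded by polynomials in $y$ and $\|Q\|$. Hence all the series above may be differentiated termwise, and the sums of the absolute values of their terms grow at most polynomially in $y$.

\begin{lemma}\label{lem:kernel}
With $p$ and $m$ as in \eqref{eq:disc}, we have
\begin{enumerate}
\item $\Delta\psi_Q=-4\pi v\,\partial_v\varphi_Q$,
\item $\partial_w^n\psi_Q|_{z=\varrho}=(2\sqrt{\pi v}\,m)^nH_n(2\sqrt{\pi v}\,p)\,e^{-4\pi v|m|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi_Q=G(Q_z)$ with $G(s)=e^{-4\pi v(s^2+D)}$. By \eqref{eq:disc} we have $Q_z=p-mw-\overline m\,\overline w+2pw\overline w+O(r^3)$. So at the arbitrary point $z=\varrho$, where $R=|m|^2$,
\[
\Delta\psi_Q=RG''(p)+2pG'(p)=-4\pi v\,(4p^2+2R-16\pi vp^2R)\,\psi_Q=-4\pi v\,\partial_v\varphi_Q .
\]
For (2) we may put $\overline w=0$ in \eqref{eq:disc}. Then $\psi_Q=G(p-mw)$, and we use $(-\frac{d}{dx})^ne^{-x^2}=H_n(x)e^{-x^2}$.
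\end{proof}

\subsection{Regularized integrals}\label{sec:reg}
Let $f\in\mathbb S_0$ have poles of order at most $N$. Sums over $\varrho$ will run over the finitely many poles modulo $\Gamma$. Let $g$ be smooth and $\Gamma$-invariant, and suppose that $g$ and its partial derivatives grow at most polynomially as $y\to\infty$. Define
\[
I_f(g)=\int^{\mathrm{reg}}_{\Gamma\backslash\H}fg\,d\mu=\lim_{\varepsilon\to0}\int_{Y_\varepsilon}fg\,d\mu,
\]
where $Y_\varepsilon$ is $\Gamma\backslash\H$ without the images of the discs $|X_\varrho|<\varepsilon$ around the poles.

Choose $\delta>0$ so small that the closed discs $U_\varrho=\{|X_\varrho|\le\delta\}$ around all poles in $\H$ are disjoint. Let $f_0$ be obtained from $f$ by subtracting, on each $U_\varrho$, the principal part $P_\varrho=\sum_{n\ge1}c_{f,\varrho}(-n)w^{-n}$. Then $f_0$ is $\Gamma$-invariant and bounded, and it decays exponentially at the cusp. Polar coordinates give
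\begin{equation}\label{eq:split}
I_f(g)=\int_{\Gamma\backslash\H}f_0\,g\,d\mu+\sum_\varrho \frac{J_\varrho(g)}{|\overline\Gamma_\varrho|},\qquad
J_\varrho(g)=\int_0^\delta\Big(\int_0^{2\pi}P_\varrho\,g\,d\vartheta\Big)\frac{4r\,dr}{(1-r^2)^2}.
\end{equation}

\begin{lemma}\label{lem:green}\
\begin{enumerate}
\item For every smooth function $g$ on $U_\varrho$, the integral $J_\varrho(g)$ converges and is $O(\|g\|_{C^N(U_\varrho)})$. It vanishes if $g$ is radial.
\item For invariant $g$ as above, $I_f(g)$ exists, and
\[
I_f(\Delta g)=-4\pi\sum_\varrho\frac1{|\overline\Gamma_\varrho|}\sum_{n\ge1}\frac{c_{f,\varrho}(-n)}{(n-1)!}\,\partial_w^ng|_{z=\varrho}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $w^{-n}w^k\overline w^l$ over a circle $|w|=r$ is zero unless $k-l=n$. So in $\int_0^{2\pi}w^{-n}g\,d\vartheta$ we may subtract from $g$ its Taylor polynomial of degree $n-1$, after which the integrand is $O(\|g\|_{C^n})$. For radial $g$ the integral is zero. This proves (1) and the existence of $I_f(g)$.

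Since $f$ is harmonic on $Y_\varepsilon$ and $f,f'$ decay exponentially at the cusp, Green's formula gives
\[
\int_{Y_\varepsilon}f\,\Delta g\,d\mu=-\sum_\varrho\frac1{|\overline\Gamma_\varrho|}\int_0^{2\pi}\big(f\,r\partial_rg-g\,r\partial_rf\big)\big|_{r=\varepsilon}\,d\vartheta .
\]
Up to $O(\varepsilon)$, we may replace $g$ on the right by its Taylor polynomial of degree $N$. A monomial $w^{-n}$ of $f$ (with $n\in\Z$) and a monomial $w^k\overline w^l$ of $g$ contribute $4\pi k\varepsilon^{2l}$ to the integral if $k-l=n$, and $0$ otherwise. As $\varepsilon\to0$, only the terms with $l=0$ and $k=n\ge1$ remain, which proves (2).
\end{proof}

\section{The Kudla-Millson theta lift}\label{sec:lift}

Let $f\in\mathbb S_0$. By \eqref{eq:split}, Lemma~\ref{lem:green}(1) and the bounds of Section~\ref{sec:theta}, we may interchange $I_f$ with the sum over $D$ and with derivatives in $u$ and $v$. Thus
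\[
\Phi(\tau)=I_f(\Theta(\cdot,\tau))=\sum_{D\in\Z}\Phi_D(v)q^{-D},\qquad \Phi_D(v)=I_f(\Theta_D(\cdot,v)),
\]
is smooth and may be differentiated termwise. By \eqref{eq:modular} it is modular of weight $3/2$ for $\Gamma_0(4)$.

\begin{theorem}\label{thm:lift}
For every $D\in\Z$ we have
\begin{align}
v\,\Phi_D'(v)&=\sum_\varrho\frac1{|\overline\Gamma_\varrho|}\sum_{n\ge1}\frac{c_{f,\varrho}(-n)}{(n-1)!}\,\partial_w^n\Psi_D|_{z=\varrho},\label{eq:derivative}\\
\lim_{v\to\infty}\Phi_D(v)&=2\,\tr_f(D).\label{eq:limit}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:kernel}(1) gives $v\Phi_D'=-\frac1{4\pi}I_f(\Delta\Psi_D)$, so \eqref{eq:derivative} follows from Lemma~\ref{lem:green}(2).

To prove \eqref{eq:limit}, fix $D$ and let $v\ge1$. By \eqref{eq:majorant}, all but finitely many $Q\in\calQ_D$ satisfy $R\ge1$ on a given disc $U_\varrho$. After shrinking $\delta$, there is therefore an $R_0>0$ such that, for every pole $\varrho$ and every $Q\in\calQ_D$,
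\begin{equation}\label{eq:dichotomy}
\text{either}\quad Q(\varrho,1)=0\qquad\text{or}\qquad R(Q,\cdot)\ge R_0\ \text{ on }U_\varrho .
\end{equation}
For forms of the first kind, $\varphi_Q$ is radial and $J_\varrho(\varphi_Q)=0$. For forms of the second kind we have $e^{-4\pi vR}\le e^{-4\pi(v-1)R_0}e^{-4\pi R}$ on $U_\varrho$, so the norms $\|\varphi_Q\|_{C^N(U_\varrho)}$ add up to $O(v^{N+1}e^{-4\pi vR_0})$. Hence $J_\varrho(\Theta_D)\to0$. By \eqref{eq:split}, it remains to find the limit of
\begin{equation}\label{eq:bounded}
\int_{\Gamma\backslash\H}f_0\,\Theta_D\,d\mu .
\end{equation}

Suppose that $D\ge0$. Then $Q_z^2\le R$, so $|\varphi_Q|\le(1+4vR)e^{-4\pi vR}\le e^{-R}$, and dominated convergence applies. If $Q\ne0$, then $Q(z,1)$ has no root in $\H$, so $\varphi_Q\to0$ pointwise. The form $Q=0$ has $\varphi_Q=-\frac1{2\pi}$. Thus \eqref{eq:bounded} tends to $0$ if $D>0$, and to $-\frac1{2\pi}\int f_0\,d\mu=-\frac1{2\pi}I_f(1)=2\tr_f(0)$ if $D=0$.

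Suppose that $D<0$. Since $\varphi_{-Q}=\varphi_Q$, unfolding turns \eqref{eq:bounded} into the finite sum
\[
2\sum_{Q\in\calQ_D^+/\Gamma}\frac1{|\overline\Gamma_Q|}\int_\H f_0\,\varphi_Q\,d\mu .
\]
In polar coordinates around $z_Q$, formula \eqref{eq:disc} reads $s:=Q_z=\sqrt{|D|}\,\frac{1+r^2}{1-r^2}$. It follows that $d\mu=ds\,d\vartheta/\sqrt{|D|}$ and that $\varphi_Q>0$. As $2\pi\varphi_Q=-\partial_s\big(se^{-4\pi v(s^2+D)}\big)$, we get
\[
\int_{Q_z\ge s_0}\varphi_Q\,d\mu=\frac{s_0}{\sqrt{|D|}}\,e^{-4\pi v(s_0^2-|D|)}\qquad\big(s_0\ge\sqrt{|D|}\big).
\]
So $\varphi_Q\,d\mu$ is a probability measure, and its mass outside any neighbourhood of $z_Q$ tends to $0$. By \eqref{eq:dichotomy}, the point $z_Q$ is either the centre of one of the discs or lies outside all of them. In both cases the bounded function $f_0$ is continuous at $z_Q$, with value $c_{f,z_Q}(0)$. Hence $\int_\H f_0\varphi_Q\,d\mu\to c_{f,z_Q}(0)$, and \eqref{eq:limit} follows.
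\end{proof}

\begin{remark}\label{rem:expansion}
Although we do not need it, the full Fourier expansion now follows by integrating \eqref{eq:derivative} from $v$ to $\infty$. Forms with $Q(\varrho,1)=0$ drop out by Lemma~\ref{lem:kernel}(2), and we obtain
\[
\Phi_D(v)=2\tr_f(D)-\sum_\varrho\frac1{|\overline\Gamma_\varrho|}\sum_{n\ge1}\frac{c_{f,\varrho}(-n)}{(n-1)!}\sum_{\substack{Q\in\calQ_D\\ Q(\varrho,1)\ne0}}\partial_w^n\int_v^\infty e^{-4\pi tR}\,\frac{dt}t\,\bigg|_{z=\varrho}.
\]
This is \cite[Theorem 3.1]{as}. Indeed, $\partial_w^n$ at $\varrho$ equals $\imag(\varrho)^n$ times the $n$-fold raising operator, and $2i\partial_z$ maps the integral to $2Q_ze^{-4\pi vR}/Q(z,1)$, which is $4\pi$ times the singular kernel used there.
\end{remark}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f=1/j$. Modulo $\Gamma$, its only pole is the triple pole at $\rho=e^{\pi i/3}$, whose stabilizer multiplies $w=X_\rho(z)$ by the cube roots of unity. Hence $P_\rho=\kappa w^{-3}$ for some $\kappa\ne0$. By \eqref{eq:limit}, the series in Theorem~\ref{thm:main} is the holomorphic part of the weight $3/2$ modular form $\widehat F=\Phi/2$.

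\subsection{The shadow}
For $Q=[A,B,C]$ put
\begin{equation}\label{eq:abc}
a=2A+B+2C,\qquad b=-A+B+2C,\qquad c=A+B.
\end{equation}
The inverse substitution is $A=(a-b)/3$, $B=c-A$, $C=A+(b-c)/2$. So $(a,b,c)$ runs over the integer triples with $a\equiv b\pmod 3$ and $b\equiv c\pmod 2$. At $\varrho=\rho$ we have $p=a/\sqrt3$ and $m=(b-i\sqrt3c)/\sqrt3$. Since $D=|m|^2-p^2$, formula \eqref{eq:derivative} and Lemma~\ref{lem:kernel}(2) give
\[
\sum_Dv\Phi_D'(v)q^{-D}=\frac\kappa6\Big(\frac{4\pi v}3\Big)^{3/2}\sum_{a,b,c}H_3\Big(2\sqrt{\pi v}\,\frac a{\sqrt3}\Big)q^{a^2/3}\,\big(b-i\sqrt3c\big)^3\,\overline{q^{b^2/3+c^2}} .
\]
The function $\xi_{3/2}\Phi$ is $v^{1/2}$ times the complex conjugate of the left-hand side. Replacing $c$ by $-c$ and sorting by $a\equiv b\equiv h\pmod 3$, we find
\[
\xi_{3/2}\widehat F=\frac{\overline\kappa}{12}\Big(\frac{4\pi}3\Big)^{3/2}\sum_{h\,(3)}v^{7/2}\,\overline{\theta_{7/2,h}}\,\theta_{4,h}.
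\]
By Example~\ref{ex:theta}, this has the shape required for depth $2$. It also shows that $\partial_{\overline\tau}\widehat F$ is real-analytic. Hence so is $\widehat F$, since locally it differs from a power series $\partial_{\overline\tau}$-primitive by a holomorphic function.

\subsection{Convergence}
Let $Q\in\calQ_D^+$ with $z_Q\ne\rho$, and put $r=|X_\rho(z_Q)|=|X_{z_Q}(\rho)|$. Formula \eqref{eq:disc}, centred at $z_Q$, gives
\[
\frac{4|D|r^2}{(1-r^2)^2}=R(Q,\rho)=\frac{b^2}3+c^2\ge\frac13,
\]
so $r\gg|D|^{-1/2}$. Now $1/j$ is $O(|w|^{-3})$ on a fixed disc around $\rho$ and is bounded outside its $\Gamma$-translates. Therefore $c_{1/j,z_Q}(0)=O(|D|^{3/2})$ for all $Q\in\calQ_D^+$. There are $O(|D|)$ reduced forms of discriminant $D$, so $\tr_{1/j}(D)=O(|D|^{5/2})$. This gives absolute and locally uniform convergence.

\subsection{The first coefficients}
It only remains to verify the displayed coefficients. The discriminants $-4,-7,-8$ have class number one, with singular moduli $1728,-3375,8000$ and stabilizers of orders $2,1,1$. This gives the coefficients of $q^4$, $q^7$ and $q^8$.

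For the other two, regard $w=X_\rho(z)$ locally as a function of $t=j/1728$. It is a Schwarz triangle function with angles $\pi/3,\pi/2,0$, and so it satisfies the classical equation (see \cite[Chapters V and VI]{nehari})
\[
\Big(\frac{w''}{w'}\Big)'-\frac12\Big(\frac{w''}{w'}\Big)^2=\frac4{9t^2}+\frac3{8(1-t)^2}+\frac{23}{72\,t(1-t)} .
\]
Write $w=\lambda t^{1/3}(1+\alpha t+O(t^2))$, so that $w'=\frac\lambda3t^{-2/3}(1+4\alpha t+O(t^2))$. The left-hand side is then $\frac4{9t^2}+\frac{8\alpha}{3t}+O(1)$, whence $\alpha=23/192$. From $1/t=\lambda^3w^{-3}+3\alpha+O(w^3)$ we obtain
\[
\tr_{1/j}(-3)=\frac13\cdot\frac{3\alpha}{1728}=\frac{23}{331776}.
\]

Finally, let $g=\log(y|\eta(z)|^4)$, with $\eta$ the Dedekind eta function. It is $\Gamma$-invariant, of polynomial growth, and satisfies $\Delta g=-1$. Recall that $\eta^{24}$ is a constant multiple of $(dt/dz)^6\,t^{-4}(1-t)^{-3}$, and that $2y|dw/dz|=1-|w|^2$. Thus, up to additive constants,
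\begin{align*}
g&=\log(1-|w|^2)-\log\big|w'\,t^{2/3}(1-t)^{1/2}\big|\\
&=\log(1-|w|^2)+\big(\tfrac12-4\alpha\big)\real(t)+O(|t|^2).
\end{align*}
Here $\frac12-4\alpha=\frac1{48}$ and $t=w^3/(1728\kappa)+O(w^6)$, so the coefficient of $w^3$ in the Taylor series of $g$ is $1/(96\cdot1728\,\kappa)$. Lemma~\ref{lem:green}(2) now gives
\[
\tr_{1/j}(0)=\frac1{4\pi}I_{1/j}(\Delta g)=-\frac\kappa6\,\partial_w^3g|_{z=\rho}=-\frac1{96\cdot1728}=-\frac1{165888}.
\]
All assertions of Theorem~\ref{thm:main} are now proved. \qed

\end{document}
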